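\documentclass[12pt,oneside]{amsproc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\DeclareMathOperator{\SU}{SU}\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}\DeclareMathOperator{\Herm}{Herm}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\rk}{rk}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Ho}{\mathbb H}
\newcommand{\F}{\mathbb F}\newcommand{\Z}{\mathbb Z}\newcommand{\HH}{\mathcal H}
\newcommand{\g}{\mathfrak g}\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}\newcommand{\spp}{\mathfrak{sp}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{probl}{Problem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\theoremstyle{remark}
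\newtheorem{ex}[prop]{Example}
\newtheorem{con}[prop]{Construction}

\begin{document}

\title[Orbit spaces of simple groups]{Representations of simple compact Lie groups whose orbit spaces are manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57S15, 57S25; Secondary 22E46, 57R60}
\keywords{orbit space, simple Lie group, Dynkin index, Gram matrix, homology manifold}

\begin{abstract}
We find all real representations $V$ of compact connected simple Lie groups $G$ for which $V/G$ is a topological manifold. They are the representations with finite generic stabilizers and the same Dynkin index as the adjoint representation, five further series, and eight sporadic cases. The answer is the same for homology manifolds. In every case the quotient of the unit sphere is a sphere; for example, $S^{27}/G_2\cong S^{13}$, $S^{77}/F_4\cong S^{25}$ and $S^{107}/E_6\cong S^{29}$.
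\end{abstract}

\maketitle

\section{Introduction}

Let a compact Lie group $G$ act orthogonally on a Euclidean space $V$ with unit sphere $S(V)$. The orbit space $V/G$ is the open cone over $S(V)/G$. Such cones are the local models for the orbit spaces of all smooth actions of compact groups, and as a rule they are singular. It is an old question when $V/G$ is a topological manifold. Here and below manifolds have no boundary.

For finite groups the answer was found by Mikhailova \cite{Mik} and Lange \cite{Lan}. Groups with commutative identity component were studied by Styrt \cite{St1}, and tori also by Hughes and Swartz \cite{HS} and by Ayzenberg and Gorchakov \cite{AG}. For noncommutative connected groups the basic examples come from Gram matrices. Arnold \cite{Arn} identified the quotient of the sphere of $(n+1)$-tuples of vectors in $\R^n$, $\C^n$ or $\Ho^n$ by the isometry group with the boundary of a convex body, the spectrohedron. For $n$-tuples in $\R^n$ modulo $\SO(n)$ one also gets a sphere, by a theorem of Casson \cite{Ken}. Ayzenberg \cite{Ayz} described this sphere as the double of a spectrohedron and deduced that $\Ho P^2/T^3\cong S^5$. He recognized further orbit spaces as spheres by projecting them to a convex body, so that the fibers over its boundary are pinched into contractible spaces. One would like to know how far these examples extend.

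\begin{probl}\label{problMain}
For which representations $V$ of a compact connected simple Lie group $G$ is $V/G$ a topological manifold, or at least a homology manifold?
\end{probl}

This problem is the subject of a series of papers by Styrt. In rank one he bounded the dimension of $V$ and examined most of the remaining cases \cite{St2,St5}. For classical groups of higher rank he considered irreducible representations, under the stronger assumption that $V/G$ is a smooth manifold, and excluded almost all of them \cite{St3,St4}. As far as we know, no classification was available for reducible representations in higher rank or for exceptional groups. The different question of when $V/G$ has boundary was answered for simple groups by Gorodski, Kollross and Wilking \cite{GKW}.

In this paper we solve Problem \ref{problMain}. We take $G$ simply connected and consider representations up to automorphisms of $G$. Complex and quaternionic representations are regarded as real ones, and $kU$ is the sum of $k$ copies of $U$. By $S^2_0\R^n$ and $\HH_n$ we denote the spaces of traceless real symmetric and traceless quaternionic Hermitian matrices of size $n$. We call $V$ \emph{balanced} if its generic stabilizers are finite and $\tr_V\xi^2=\tr_\g(\operatorname{ad}\xi)^2$ for all $\xi\in\g$.

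\begin{thm}\label{thmBal}
Up to trivial summands, the balanced representations of simple groups are the following.
\begin{center}
\begin{tabular}{ll}
$\SU(n)$ & $n\C^n$ $(n\geqslant2)$,\quad $\Lambda^2\C^n\oplus2\C^n$ $(n\geqslant5)$\\
$\Sp(n)$, $n\geqslant3$ & $(n+1)\Ho^n$,\quad $\HH_n\oplus2\Ho^n$\\
$\Spin(n)$, $5\leqslant n\leqslant12$ & $a\R^n\oplus\Sigma$, where $a+\frac18\dim\Sigma=n-2$\\
$G_2$, $F_4$, $E_6$ & $4\R^7$,\quad $3\R^{26}$,\quad $2\C^{27}$ respectively
\end{tabular}
\end{center}
Here $\Sigma$ is a nonempty sum of spin or half-spin representations, other than six copies of one half-spin representation of $\Spin(8)$. In all these cases $S(V)/G$ is homeomorphic to a sphere.
\end{thm}

In particular, Arnold's spheres have exceptional analogues:
\[
S^{27}/G_2\cong S^{13},\quad S^{39}/\Spin(7)\cong S^{18},\quad S^{77}/F_4\cong S^{25},\quad S^{107}/E_6\cong S^{29}.
\]
The proof follows the pinching idea of \cite{Ayz}. In Section \ref{secPinch} we put it in an inductive form which needs no description of the fibers. The role of the spectrohedron passes to the quotient of any representation of small index. Theorem \ref{thmBal} is proved in Section \ref{secBal}. The same condition on the index appears in supersymmetric gauge theory, where it leads to closely related lists \cite{GN}.

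There are also spheres of larger index. They are treated in Section \ref{secLarge}.

\begin{thm}\label{thmLarge}
The space $S(V)/G$ is homeomorphic to a sphere in the following cases.
\begin{center}
\begin{tabular}{ll}
$\SO(n)$, $n\geqslant3$ & $n\R^n$,\quad $S^2_0\R^n\oplus\R^n$,\quad $\so(n)\oplus2\R^n$\\
$\SU(n)$, $\Sp(n)$, $n\geqslant2$ & $\su(n)\oplus\C^n$,\quad $\spp(n)\oplus\Ho^n$ respectively\\
$\SU(2)$ & $2\R^5$,\quad $\R^7$,\quad $\R^9$,\quad $S^3\C^2$\\
$\SU(3)$, $\Sp(4)$ & $2\su(3)$,\quad $2\HH_4$ respectively\\
$G_2$, $\Spin(7)$ & $\g_2\oplus\R^7$,\quad $\so(7)\oplus\R^8$ respectively
\end{tabular}
\end{center}
\end{thm}

In the third row $\R^{2d+1}$ is the irreducible representation of that dimension. Some entries were known: the series of Casson, cases of rank one studied in \cite{St2}, and $2\su(3)$, which is a local form of the homeomorphism $\SU(3)^2/\SU(3)\cong S^8$ of Florentino and Lawton \cite{FL}. Our main result says that there is nothing else.

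\begin{thm}\label{thmMain}
Let $V$ be a nontrivial representation of a compact connected simple Lie group $G$. The following conditions are equivalent:
\begin{enumerate}
\item $V/G$ is an integral homology manifold;
\item $V/G$ is homeomorphic to a Euclidean space;
\item $S(V)/G$ is homeomorphic to a sphere;
\item up to trivial summands, $V$ is listed in Theorem \ref{thmBal} or Theorem \ref{thmLarge}.
\end{enumerate}
\end{thm}

Thus no nontrivial irreducible representation of a simple group of rank at least two has a manifold quotient, and neither does any nontrivial representation of $E_7$ or $E_8$. As in Styrt's papers, the obstructions come from counting weights at points whose stabilizers have rank one. In Section \ref{secRankOne} we combine this count with the trace form of Andreev, Vinberg and Elashvili \cite{AVE}. The resulting inequality leaves few possible summands (Section \ref{secSummands}), and their combinations are examined in Section \ref{secClass}.

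\section{Slices, spectrohedra and pinching}\label{secPinch}

In this section $G$ is any compact Lie group. Trivial summands of representations are ignored throughout. For $v\in V$ let $N_v$ be the orthogonal complement to the $G_v$-fixed vectors in $(\g v)^\perp$. We call $(G_v,N_v)$ the \emph{slice} at $v$. As representations of $G_v$,
\begin{equation}\label{eqSlice}
V\oplus\g_v\cong N_v\oplus\g,
\end{equation}
so the slice depends only on the subgroup $G_v$. By the slice theorem \cite{Bre}, the orbit of $v$ has a neighborhood in $V/G$ of the form $\R^a\times N_v/G_v$. The same holds in $S(V)/G$ if $|v|=1$. The slices of $(G_v,N_v)$ are the slices of $V$ at points close to $v$.

\begin{defin}
A representation is \emph{admissible} if $V/G$ is an integral homology manifold. It is \emph{round} if $S(N_v)/G_v$ is empty or homeomorphic to a sphere for every $v$, including $v=0$. It \emph{has boundary} if, for some $v$, the sphere $S(N_v)$ is a single orbit of $G_v$.
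\end{defin}

Slices of admissible or round representations are admissible or round. Outer direct sums of round representations are round, since a join of spheres is a sphere. A representation with boundary is not admissible. We use two facts from the geometry of positive curvature, applied to $S(V)$.

\begin{prop}\label{propBoundary}
\emph{(a)} If the generic stabilizer is larger than the kernel of the action, then $V$ has boundary \cite[Lemma 3.1]{Wil}.

\emph{(b)} If $V^G=0$ and $V$ has boundary, then $S(V)/G$ is contractible \cite[\S6]{Per}.
\end{prop}

\begin{ex}\label{exGram}
Let $U(n,\F)$ be the isometry group of $\F^n$, where $\F=\R,\C,\Ho$. For $k\leqslant n$ the Gram matrix identifies $S(k\F^n)/U(n,\F)$ with the spectrohedron of positive semi-definite $(k\times k)$-matrices of trace one. This representation has boundary, at the matrices of corank one. For $k<n$ the same is true for $\SO(n)$ and $\SU(n)$. Adjoint representations of connected noncommutative groups have boundary, at the walls of the Weyl chamber. So do the spaces $\Herm_0(\F^n)$ of traceless Hermitian matrices, $n\geqslant2$.
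\end{ex}

\begin{prop}\label{propPinch}
Let $V=U_1\oplus\dots\oplus U_k$ and $V^G=0$. Assume that
\begin{enumerate}
\item the slice at each nonzero vector of each $U_i$ is round;
\item $V=V_1\oplus V_2$, where $V_1$ and $V_2$ have boundary and $\dim V_i\geqslant2$.
\end{enumerate}
Then $V$ is round.
\end{prop}

\begin{proof}
Let $v=u_1+\dots+u_k$ with, say, $u_1\neq0$. Then $v$ has the same stabilizer as $u_1+\varepsilon(u_2+\dots+u_k)$. Hence the slice at $v$ is a slice of the slice at $u_1$, so it is round. It follows that $X=S(V)/G$ is a closed topological manifold.

Map $X$ to $[0,1]$ by $(v_1,v_2)\mapsto|v_1|^2$. Over the open interval $X$ is a product with the connected fiber $(S(V_1)\times S(V_2))/G$. Over the endpoints this fiber is pinched into the spaces $S(V_i)/G$, which are contractible by Proposition \ref{propBoundary}. The preimages of $[0,1)$ and $(0,1]$ deformation retract onto these spaces. So $X$ is the union of two contractible open sets with connected intersection. Therefore $X$ is simply connected, and all products of cohomology classes of positive degree vanish. Poincar\'e duality over all fields shows that $X$ is a homology sphere. By the generalized Poincar\'e conjecture it is homeomorphic to a sphere.
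\end{proof}

\begin{prop}\label{propClassical}
The following representations are round:
\begin{enumerate}
\item[(a)] $(\SO(n),n\R^n)$ and $(U(n),(n+1)\C^n)$;
\item[(b)] $(H,\ \bigoplus_i\Herm_0(\F^{n_i})\oplus\F^n)$, where $\F=\R$ or $\C$, $n=\sum n_i$, and $H$ is the kernel of the determinant on $\prod_iU(n_i,\F)$;
\item[(c)] $(U(n),\su(n)\oplus2\C^n)$, $(\SO(n),\so(n)\oplus2\R^n)$ and $(\Sp(n),\spp(n)\oplus\Ho^n)$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $\dim V$ and Proposition \ref{propPinch}.

(a) These are the examples of Casson and Arnold. The slice at a nonzero vector of one summand is the same representation with $n-1$ in place of $n$. By Example \ref{exGram}, that summand and its complement have boundary.

(b) Taking the slice at a Hermitian matrix refines the partition $(n_i)$. Taking the slice at a vector of $\F^{n_i}$ lowers $n_i$ by one. If some $n_i\geqslant2$, then both $\bigoplus_i\Herm_0(\F^{n_i})$ and $\F^n$ have boundary. If all $n_i=1$, the functions $|z_1|^2,\dots,|z_n|^2$ and $z_1\cdots z_n$ separate the orbits. They identify $S(\F^n)/H$ with $\Delta^{n-1}\times S(\F)$, where $S(\F)$ is collapsed over the boundary of the simplex. This is a sphere, as in \cite[Section 2]{Ayz}.

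(c) For $U(1)=\SO(2)$ this is (a). In the other cases both the adjoint summand and its complement have boundary by Example \ref{exGram}. The slice at a vector of a standard summand is the same representation with $n-1$ in place of $n$. The slice at a vector of the adjoint summand is an outer sum of smaller representations from (c).
\end{proof}

\section{Balanced representations}\label{secBal}

\begin{con}
For $\xi\in\g$ let $\nu_V(\xi)$ be half the rank of $\xi$ on $V$. For $\xi$ in a maximal torus, it is the number of pairs $\pm w$ of weights of $V_\C$ which do not vanish on $\xi$. Put
\[
q_V(\xi)=\nu_V(\xi)-\nu_\g(\xi),\qquad b_V(\xi)=\tr_\g(\operatorname{ad}\xi)^2-\tr_V\xi^2 .
\]
By \eqref{eqSlice}, for $\xi\in\g_v$ both numbers are unchanged on passing to the slice at $v$.

Let $G$ be simple of rank $r$, and let the long roots have squared length $2$. For a collection $\Omega$ of weights put $j(\Omega)=\frac1{2r}\sum_{w\in\Omega}|w|^2$. If $\Omega$ is invariant under the Weyl group, then
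\begin{equation}\label{eqIndex}
\sum_{w\in\Omega}w(\xi)^2=2j(\Omega)|\xi|^2 .
\end{equation}
The \emph{index} $j(V)$ is the value of $j$ on the weights of $V_\C$, counted with multiplicity. The index $h=j(\g)$ is the dual Coxeter number, and $b_V(\xi)=2(j(V)-h)|\xi|^2$.
\end{con}

We call a nontrivial irreducible representation \emph{small} if $j<h$. By \cite{AVE} the small representations are as follows, with $\SU(4)=\Spin(6)$ and $\Sp(2)=\Spin(5)$.
\begin{center}
\begin{tabular}{lll}
$G$ & $h$ & representation (index)\\ \hline
$\SU(n)$ & $n$ & $\C^n$ $(1)$;\quad $\Lambda^2\C^n$ $(n-2)$ for $n\geqslant5$\\
$\Sp(n)$ & $n+1$ & $\Ho^n$ $(1)$;\quad $\HH_n$ $(n-1)$\\
$\Spin(n)$, $n\geqslant5$ & $n-2$ & $\R^n$ $(1)$;\quad (half-)spin $(\frac18\dim)$ for $n\leqslant12$\\
$G_2,F_4,E_6,E_7$ & $4,9,12,18$ & $\R^7$ $(1)$,\ $\R^{26}$ $(3)$,\ $\C^{27}$ $(6)$,\ $\Ho^{28}$ $(12)$
\end{tabular}
\end{center}
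The spin indices for $n=5,\dots,12$ are $1,1,1,1,2,4,8,8$. The irreducible representations with $j=h$ are the adjoint ones and $\Lambda^3\C^6$.

\begin{lem}\label{lemMinimal}
Suppose that $V$ has finite generic stabilizers. Let $(H,N)$ be a slice such that $H$ is minimal among the infinite stabilizers. Then $H$ acts on $S(N)\neq\varnothing$ with finite stabilizers, and one of the following holds.
\begin{enumerate}
\item $H^0$ is a circle, and $b_V$ is positive on $\mathfrak h$.
\item $H^0=\SU(2)$, and $N$ is a sum of odd symmetric powers of $\C^2=\Ho$. On $\mathfrak h$ the form $b_V$ is negative if $N=\Ho$, zero if $N=2\Ho$, and positive otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
We have $N\neq0$, since $H$ is not a generic stabilizer. The stabilizer of a nonzero vector of $N$ is a proper subgroup of $H$, so it is finite. Hence $H$ has rank one and $N$ has no zero weight. The signs are computed in the slice.
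\end{proof}

\begin{cor}\label{corIndex}
Let $G$ be simple. If $j(V)>h$, then the generic stabilizers are finite. If $0<j(V)<h$, then $V$ has boundary.
\end{cor}

\begin{proof}
At a generic point $N_v=0$, so $b_V\leqslant0$ on $\g_v$. This proves the first claim. In the second case either Proposition \ref{propBoundary}(a) applies, or Lemma \ref{lemMinimal} gives a slice with $H^0=\SU(2)$ and $N=\Ho$.
\end{proof}

\begin{ex}\label{exGraph}
Let $\Sp(1)^m$ act on $\Ho_i=\Ho$ by $g_ix$, and on $\Ho_{ik}=\Ho$ by $g_ixg_k^{-1}$. A graph on $m$ vertices, possibly with loops and multiple edges, defines the sum of the $\Ho_{ik}$ over its edges. If the graph is connected, nonzero vectors along a spanning tree reduce the group to one copy of $\Sp(1)$, which acts by conjugation on the remaining summands. So the generic stabilizer is infinite if and only if the graph has at most one independent cycle. The slice of $2\HH_n$ at a generic point of the first summand is given by the complete graph $K_n$.
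\end{ex}

\begin{ex}\label{exTrivectors}
The slice of $\Lambda^3\C^6$ at a decomposable trivector is the action of $\SU(3)^2$ on $\Mat_3(\C)$. By the singular value decomposition, the generic stabilizer is the torus of matrices $\operatorname{diag}(t,t)\in\SU(6)$, where $t\in\SU(3)$ is diagonal.
\end{ex}

\begin{proof}[Proof of Theorem \ref{thmBal}]
By the table, the solutions of $j(V)=h$ are those listed in the theorem, together with $\g$, $(n-2)\R^n$, $2\HH_3$ and $\Lambda^3\C^6$. The last four have infinite generic stabilizers.

For the others it suffices to find one slice with finite generic stabilizers. The cases $n\C^n$ and $(n+1)\Ho^n$ are clear. A generic vector of $\Lambda^2\C^n$ or $\HH_n$ gives the slice $\bigoplus_i2\Ho_i$. We also have the chains of slices
\begin{gather*}
(E_6,2\C^{27})\to(F_4,3\R^{26})\to(\Spin(9),3\R^9\oplus2\R^{16}),\\
(\Spin(7),5\R^8)\to(G_2,4\R^7)\to(\SU(3),3\C^3),\\
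(\Spin(10),2\C^{16})\to(\SU(5),\Lambda^2\C^5\oplus2\C^5).
\end{gather*}
The slice of $a\R^n\oplus\Sigma$ at a vector of $\R^n$ is $(a-1)\R^{n-1}\oplus\Sigma$. Repeat this step, using triality if $n=8$ and $a=0$. We arrive at $3\Ho^2$, $4\C^4$, $5\R^8$, $2\C^{16}$, or at a representation of $\Spin(4)$ containing $\Ho_1\oplus\Ho_2$. This proves that the list is correct.

We now show by induction on $\dim G$ that balanced representations are round. Each of them is reducible, and its proper nonzero subrepresentations have boundary by Corollary \ref{corIndex}. By Proposition \ref{propPinch} it remains to examine the slices at nonzero vectors of the irreducible summands. Every slice is balanced, by \eqref{eqSlice}. So a slice is round whenever the stabilizer is trivial, or is a connected simple group.

This covers $\R^{26}$, whose stabilizers are $\Spin(8)$ and $\Spin(9)$. It also covers all summands on whose sphere $G$ is transitive, except $\R^5$. For $\R^5$ the slice is $2\Ho_1\oplus2\Ho_2$ or $\Ho_{12}\oplus(\Ho_1\oplus\Ho_2)$. The first is an outer sum. The second is round by Proposition \ref{propPinch}, since its slices at vectors of the three summands are $(\Sp(1),2\Ho)$.

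A vector of $\Lambda^2\C^n$ has stabilizer $\SU(m_0)\times\prod_i\Sp(m_i)$. The slice is the outer sum of the balanced representations $\Lambda^2\C^{m_0}\oplus2\C^{m_0}$ and $\HH_{m_i}\oplus2\Ho^{m_i}$. The same holds for $\HH_n$, with $m_0=0$.

For the summands $\C^{16}$, $\C^{27}$ and $\C^{32}$ of $\Spin(10)$, $E_6$ and $\Spin(12)$ we use the complexified group $G_\C$. Its stabilizers at nonzero vectors are connected, and their maximal compact subgroups $K$ are, respectively,
\[
\SU(5),\ \Spin(7);\qquad \Spin(10),\ \Spin(9),\ F_4;\qquad \SU(6),\ \Sp(3),\ \SU(2)\cdot\Spin(7).
\]
For spinors see \cite{Ig}. For $E_6$ these are the classical stabilizers of the elements of rank $1$, $2$ and $3$ in the Albert algebra. By Mostow's theorem \cite{Mos}, such a $G_\C$-orbit is, as a $G$-space, a homogeneous vector bundle over $G/K$. So every $G$-stabilizer on it also occurs arbitrarily near the zero section, and it suffices to consider the points with stabilizer $K$.

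Only the last group $K$ is not simple. The restriction of its slice to $\SU(2)$ is balanced, so it is $2\Ho$. The group $\Spin(7)$ acts trivially on this $2\Ho$, having no nontrivial homomorphism to $\Sp(2)$. Hence the slice is an outer sum of two balanced representations.

Finally, $(\Spin(11),\R^{11}\oplus\C^{32})$ is a slice of $(\Spin(12),2\R^{12}\oplus\C^{32})$. Its slices at nonzero spinors are therefore slices of those just considered. The argument for them involved only groups of dimension less than $\dim\Spin(11)$, so the induction applies.
\end{proof}

\section{Spheres of larger index}\label{secLarge}

The five series of Theorem \ref{thmLarge} are contained in Proposition \ref{propClassical}. The next three propositions deal with the sporadic cases.

\begin{prop}
The representations $2\su(3)$, $\g_2\oplus\R^7$ and $\so(7)\oplus\R^8$ are round.
\end{prop}

\begin{proof}
Write $V=\g\oplus W$. The slice at a point of $\g$ is $(L,[\mathfrak l,\mathfrak l]\oplus W)$, where $L$ is the centralizer of the point. We show that it is round by induction on $\dim L$, up to $L=G$. With suitable signs, the nonzero weights of $W$ are $\pm w_0,\dots,\pm w_r$, with the single relation $\sum w_i=0$. So for the maximal torus $L=T$ we get Proposition \ref{propClassical}(b) with all $n_i=1$.

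Let $L\neq T$. We claim that $(L,W)$ has boundary. If $[\mathfrak l,\mathfrak l]=\su(2)$, then $W$ has a summand $\C^2$ on which $L$ acts as $U(2)$. The stabilizer of a weight vector in this summand lies in $T$ and acts on the other $r-1$ weight planes with independent weights. This slice has boundary. For larger $L$ we have $\dim L\geqslant\dim W-1$, so either $L$ is transitive on $S(W)$ or Proposition \ref{propBoundary}(a) applies. This gives condition (2) of Proposition \ref{propPinch}.

We check condition (1). Vectors of $[\mathfrak l,\mathfrak l]$ lead to smaller groups $L$. For $G_2$ the slice of $V$ at a nonzero vector of $W$ is $\su(3)\oplus\C^3$, and for $\Spin(7)$ it is $\g_2\oplus\R^7$. Treating the groups in this order, we see that all points with nonzero $W$-component have round slices. For $\SU(3)$ and $L=U(2)$ the representation is $\su(2)\oplus\su(2)\oplus\C^2$. Its slices at vectors of the summands are $(T,W)$ and $(U(1),2\C)$. For $L=\SU(3)$ the two summands play the same role.
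\end{proof}

\begin{prop}
The representation $2\HH_4$ of $\Sp(4)$ is round.
\end{prop}

\begin{proof}
A pair of Hermitian matrices generates a real unital $*$-algebra $\prod_i\Mat_{d_i}(\F_i)$. Accordingly $\Ho^4=\bigoplus_i\F_i^{d_i}\otimes_{\F_i}\Ho^{m_i}$ with $\sum d_im_i=4$. The stabilizer of the pair is the product of the groups $\Sp(m_i)$, $U(m_i)$ or $O(m_i)$, for $\F_i=\R$, $\C$ or $\Ho$ respectively. In each factor one can diagonalize the first matrix and make the first row of the second one real. Hence $\F_i=\C$ implies $d_i\geqslant3$, and $\F_i=\Ho$ implies $d_i\geqslant4$.

So the stabilizer is $O(1)$, $U(1)\times\Sp(1)$ or $\prod_i\Sp(m_i)$. The first acts trivially. By \eqref{eqSlice} the second has the slice $(U(2),3\C^2)$, which is round, and the third has the slice
\[
N=\bigoplus_{i<k}d_id_k\Hom_{\Ho}(\Ho^{m_i},\Ho^{m_k})\ \oplus\ \bigoplus_i\Bigl(\tfrac{d_i(d_i+3)}2\,\HH_{m_i}\oplus\tbinom{d_i-1}2\,\spp(m_i)\Bigr).
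\]
By induction on the dimension of the stabilizer and Proposition \ref{propPinch}, it suffices to split $N$ into two parts with boundary.

If there is one factor, then $N$ is $2\HH_4$, $5\R^5$ or $3\R^3$, and Example \ref{exGram} applies. If there are several factors and $m_1\geqslant2$, then $d_1=1$ and $m_1\leqslant3$. Let the first part be the sum of the spaces $\Hom$ involving $\Ho^{m_1}$. For $m_1=3$ the group is transitive on its sphere. For $m_1=2$ it is $2\Ho^2$, and every Gram matrix is fixed by a circle in the remaining factors. On the second part $\Sp(m_1)$ acts as on $2\HH_{m_1}$, with infinite generic stabilizer. So both parts have boundary by Proposition \ref{propBoundary}(a).

If there are several factors and all $m_i=1$, then $N$ corresponds to a graph obtained from $K_4$ by contracting at most two edges. Each of these four graphs splits into two connected subgraphs with at most one cycle each. Example \ref{exGraph} and Proposition \ref{propBoundary}(a) finish the proof.
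\end{proof}

\begin{prop}
For the representations $2\R^5$, $\R^7$, $\R^9$ and $S^3\C^2$ of $\SU(2)$, the space $S(V)/\SU(2)$ is a sphere.
\end{prop}

\begin{proof}
The slices of $2\R^5$ at vectors of a summand are $(\Z_2^2,\R^3)$ and $(O(2),2\R^2_{(2)}\oplus\R^2_{(1)})$, where the subscript is the weight. The first is covered by Proposition \ref{propClassical}(b). So are the slices $(\Z_2^2,\R^3)$ and $(\Z_2,\R^2)$ of the second. Two applications of Proposition \ref{propPinch} show that $2\R^5$ is round.

Realize $\R^{2d+1}$ as the space of forms of degree $d$ on $\R^3$ modulo multiples of $|x|^2$. By the Maxwell--Sylvester theorem \cite{ArnM}, every nonzero class is a product of $d$ real linear forms, which are unique up to order and scalar factors. Hence $S(\R^{2d+1})=(S^2)^d/\Gamma_d$, where $\Gamma_d$ is the group of signed permutations with an even number of sign changes. It is generated by the conjugates of the transposition $\tau=(12)$. Let $E_d$ be the convex body of positive semi-definite $(d\times d)$-matrices with unit diagonal. The group $\Gamma_d$ acts orthogonally on the off-diagonal entries.

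Let $d=4$. Since $-1\in\Gamma_4$, we may replace $\SO(3)$ by $O(3)$. Gram matrices give $(S^2)^4/O(3)=\partial E_4$, and radial projection identifies this space equivariantly with $S(\R^6)$. For $d=3$ the space $(S^2)^3/\SO(3)$ is the double of $E_3$, with the halves distinguished by the sign of the determinant. It is equivariantly homeomorphic to $S(\R^3\oplus\R)$, where $\tau$ acts by $-1$ on $\R$. In both cases $\tau$ is a \emph{rotation}, that is, its fixed subspace has codimension two. The quotient of a sphere by a finite group generated by rotations is a sphere \cite[Corollary B]{Lan}.

On $S^3\C^2$ the element $-1$ fixes no nonzero vector, and the weights are $\pm1,\pm3$. So the stabilizers on $S^7$ are trivial or $\Z_3$, and the latter has a two-dimensional slice. The quotient is thus a closed $4$-manifold. It is simply connected \cite[II.6.3]{Bre}, and it has the rational cohomology of $\Ho P^1$ because the stabilizers are finite. By Freedman's theorem it is $S^4$.
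\end{proof}

This proves Theorem \ref{thmLarge}.

\section{Stabilizers of rank one}\label{secRankOne}

From now on $G$ is simple and $V$ is nontrivial and admissible. By Proposition \ref{propBoundary}(a), the generic stabilizers are finite. For each slice $(H,N)$ with $N\neq0$, the local homology at the cone point shows that $S(N)/H$ has the homology of a sphere of the same dimension.

\begin{lem}\label{lemRankOne}
If $G_v$ has rank one and $0\neq\xi\in\g_v$, then $q_V(\xi)\in\{2,3\}$. If $G_v$ is abelian, then $q_V(\xi)=2$.
\end{lem}

\begin{proof}
Choose a slice $(H,N)$ as in Lemma \ref{lemMinimal} with $H\subset G_v$. After conjugation, $\xi\in\mathfrak h$. The rational cohomology of $S(N)/H$ is the $H/H^0$-invariant part of that of $S(N)/H^0$.

If $H^0$ is a circle and $\dim N=2k$, then $S(N)/H^0$ has the rational cohomology of $\C P^{k-1}$. An element of $H$ acts on the generator by the same sign as on $\xi$. So either $k=2$, or $k=3$ and some element reverses $\xi$. Here $q_V(\xi)=k$.

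If $H^0=\SU(2)$ and $\dim N=4k$, we get the rational cohomology of $\Ho P^{k-1}$ with trivial action. So $k=2$ and $q_V(\xi)=4-1=3$.
\end{proof}

The three cases are modeled on the two Hopf maps and on the Kuiper--Massey map $\C P^2\to S^4$.

\begin{lem}\label{lemIneq}
There is $\xi\neq0$ with $q_V(\xi)\leqslant3$. Moreover, let $\Omega$ be a Weyl-invariant part of the multiset of nonzero weights of $V_\C$, and let $R$ be the largest length in $\Omega$. Then
\begin{equation}\label{eqIneq}
j(\Omega)\leqslant h+3R^2 .
\end{equation}
The inequality is strict if the longest weights have multiplicity one in $\Omega$.
\end{lem}

\begin{proof}
Take $(H,N)$ as in Lemma \ref{lemMinimal} and $0\neq\xi\in\mathfrak h$. We use \eqref{eqSlice} and the previous proof. If $H^0$ is a circle, the nonzero values of the weights on $\xi$ are the nonzero values of the roots, together with at most six more. Therefore
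\[
\sum_{w\in\Omega}w(\xi)^2\leqslant2h|\xi|^2+6R^2|\xi|^2 .
\]
Equality requires six members of $\Omega$ of length $R$ parallel to $\xi$.

If $H^0=\SU(2)$, then $N=2\Ho$ or $S^3\C^2$. Let $\xi$ be the coroot of $H^0$. The nonzero values of the weights are obtained from those of the roots by deleting $\pm2$ and adding $\pm1,\pm1,\pm a,\pm a$, with $a=1$ or $3$. This gives the same estimate with $4$ in place of $6$. Now apply \eqref{eqIndex}.
\end{proof}

\begin{lem}\label{lemTorus}
If $G_v$ is a torus of rank $s\geqslant1$, then $N_v$ has more than $s$ and at most $2s$ pairs of weights. If it has $2s$ pairs, they lie on $s$ lines.
\end{lem}

\begin{proof}
Choose a basis $w_1,\dots,w_s$ among the weights. A sum of weight vectors for all $w_i$ with $i\neq k$ has an abelian stabilizer of rank one. By Lemma \ref{lemRankOne}, exactly one pair outside the basis has a nonzero $k$-th coordinate. The claims follow.
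\end{proof}

\begin{lem}\label{lemFinite}
If $G_v$ is a finite $2$-group and $N_v\neq0$, then some element of $G_v$ acts on $N_v$ as a rotation.
\end{lem}

\begin{proof}
Take a slice $(H,N)$ of $(G_v,N_v)$ with $N\neq0$ and $H$ minimal. The image of $H$ acts freely on $S(N)$, and the quotient is a homology sphere. A nontrivial $2$-group is not perfect, so $\dim N=2$.
\end{proof}

\section{Irreducible summands}\label{secSummands}

Besides the representations with $j\leqslant h$, we need the following six, all with $j>h$. Brackets denote real forms. For each of them the table gives an element $\xi$, in the standard coordinates, with $q_P(\xi)=1$.
\begin{equation}\label{eqSix}
\begin{array}{lllll}
G & P & \xi & \nu_P(\xi) & \nu_\g(\xi)\\ \hline
\Spin(n),\ n\geqslant5 & S^2_0\R^n & (1,0,\dots,0) & n-1 & n-2\\
\SU(n),\ n\geqslant3 & S^2\C^n & (1,-1,0,\dots,0) & 2n-2 & 2n-3\\
\SU(8) & [\Lambda^4\C^8] & (1^4,(-1)^4) & 17 & 16\\
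\Spin(16) & \R^{128} & (1^8) & 29 & 28\\
\Sp(3) & \Lambda^3_0\C^6 & (1,1,0) & 8 & 7\\
\Sp(4) & [\Lambda^4_0\C^8] & (1^4) & 11 & 10
\end{array}
\end{equation}

\begin{prop}\label{propSummands}
If $r\geqslant2$, every nontrivial irreducible summand of $V$ is small, adjoint, $\Lambda^3\C^6$, or listed in \eqref{eqSix}.
\end{prop}

\begin{proof}
\emph{Step 1: forbidden weights.} Suppose that a dominant weight $\lambda$ occurs in $V_\C$. Then so does every weight of the irreducible module with highest weight $\lambda$, and so does its negative. Let $\Omega$ be the set of the nonzero weights obtained in this way. For weights of $\Sp(r)$ with odd coordinate sum we take $\Omega$ twice, since they occur only in modules of quaternionic type.

Counting Weyl orbits gives the bounds below. Zero coordinates are omitted. We have $|e_i|^2=1$ for $\Spin(n)$ and $|e_i|^2=\frac12$ for $\Sp(r)$. A term $h$ is the contribution of the roots, when they lie in $\Omega$.
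\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{llll}
G & \lambda & j(\Omega)\geqslant & |\lambda|^2\\ \hline
\SU(n),\,n\geqslant5 & (2,1^{k-2}),\ 3\leqslant k<n & n|\lambda|^2 & \geqslant14/5\\
 & (1,1,-1,-1) & h+15 & 4\\
 & (1^k),\ 3\leqslant k\leqslant\frac n2,\ n\geqslant8,\ (n,k)\neq(8,4) & \binom{n-2}2 & \leqslant n/4\\ \hline
\Spin(n),\,n\geqslant6 & (2,1) & 10r-5 & 5\\
 & (2,1,1) & h+24 & 6\\
 & (1^3),\ n=9 & h+12 & 3\\
 & (1^3),\ n\geqslant10 & 2(r-1)(r-2) & 3\\
 & (1^4),\ n\geqslant10 & h+32 & 4\\
 & (\frac32,\frac32,\frac12),\ n=6,7 & 31 & 19/4\\
 & (\frac32,\frac12,\dots,\frac12),\ n\geqslant9 & 2^{\lceil n/2\rceil-2}|\lambda|^2 & 2+r/4\\
 & (\frac12,\dots,\frac12),\ n\geqslant17 & 2^{\lceil n/2\rceil-4} & r/4\\ \hline
\Sp(r),\,r\geqslant3 & (2,1) & 10(r-1) & 5/2\\
 & (2,1,1) & h+12 & 3\\
 & (1^3),\ r\geqslant4 & 2(r-1)(r-2) & 3/2\\
 & (1^4),\ r\geqslant5 & \frac{16}r\binom r4 & 2
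\end{array}
\]
Each row contradicts \eqref{eqIneq}.

For the exceptional groups of rank at least four, take the highest weights of the modules of dimensions $273$ for $F_4$; $351$ (the exterior square of $\C^{27}$) and $650$ for $E_6$; $912$ and $1539$ for $E_7$; and $3875$ for $E_8$. Their squared lengths are $3;\ \frac{10}3,4;\ \frac72,4;\ 4$. Their orbits have $96;\ 216,270;\ 576,756;\ 2160$ elements. So $j(\Omega)\geqslant12|\lambda|^2$, which again contradicts \eqref{eqIneq}.

In rank two, the weights vanishing on $\xi\neq0$ lie on one line. Consider the weights $(2,0,-2)$ of $\SU(3)$, $(2,1)$ of $\Spin(5)$ and $\omega_1+\omega_2$ of $G_2$. Here $\Omega$ contains the roots and further weights on at least six lines, so $q_V(\xi)\geqslant5$. For the weights $(2,0,-1)$ of $\SU(3)$ and $(\frac32,\frac12)$ of $\Spin(5)$, the collection $\Omega$ has $12$ pairs, at most two on a line. So $q_V(\xi)\geqslant10-4$. In all five cases this contradicts the first claim of Lemma \ref{lemIneq}.

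Thus the highest weight of a summand does not lie above any of these weights in the dominance order, nor above their images under automorphisms of $G$. Apart from the representations in the statement, this leaves
\begin{enumerate}
\item[(i)] the representations of $\Spin(6)$ and $\Spin(7)$ with highest weight $(\frac32,\frac12,\frac12)$, the representation $\Lambda^3\R^8$, and the spin representation of $\Spin(13)$;
\item[(ii)] $S^3\C^3$, $S^3\C^4$, $\L^{}$\!\!\!\! \ignorespaces $\Lambda^3\R^7$, and $\R^{27}$ for $G_2$;
\item[(iii)] $\Lambda^3\C^7$ and the spin representations of $\Spin(14)$ and $\Spin(15)$.
\end{enumerate}

\emph{Step 2: multiplicities.} In (i) let $\Omega$ consist of all nonzero weights of the summand, with multiplicities. The values of $j$ are $13$, $14$, $15$, $16$, while those of $h+3R^2$ are $12\frac14$, $13\frac14$, $15$, $15\frac12$. Lemma \ref{lemIneq} excludes all four, the third by strictness.

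In (ii) we have $q(\xi)\geqslant4$ for every $\xi\neq0$, which also contradicts Lemma \ref{lemIneq}. Indeed, remove one copy of each root from the weights. For $S^3\C^3$ there remain six pairs on six lines. For $\R^{27}$ there remain six pairs, two on each of three lines. For $\Lambda^3\R^7$ there remain the three axes and four diagonals of a cube, and a plane contains at most three of these. For $S^3\C^4$ choose a root $\alpha$ with $\alpha(\xi)\neq0$. The $20$ weights form ten $\alpha$-strings, and at most one weight in each string vanishes on $\xi$. So $q(\xi)\geqslant10-6$.

\emph{Step 3: finite stabilizers.} A representation $P$ in (iii) is the restriction of $[\Lambda^4\C^8]$ or $\R^{128}$ from $K=\SU(8)$ or $\Spin(16)$. These are the isotropy representations of the split symmetric spaces of types $E_7$ and $E_8$. The stabilizer $M\subset K$ of a generic point $p$ is therefore a finite $2$-group whose image in $O(P)$ is elementary abelian of rank at least $6$. In particular, $M$ is neither cyclic nor generalized quaternion, so it contains $\Z_2^2$. Hence some involution in $M$ fixes a nonzero vector of $\C^8$ or $\R^{16}$, and then a real plane of vectors. Moving $p$ along its $K$-orbit, we may assume that $G_p=M\cap G$ is nontrivial.

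The slice of $(G,P)$ at $p$ is $\mathfrak k/\g$, that is, $\C^7$, $2\R^{14}$ or $\R^{15}$. The group $G_p$ acts on it faithfully, since $-1\in\Spin(n)$ does not fix $p$. By Lemma \ref{lemFinite}, some element of $G_p$ acts on it as a rotation. This is impossible for $\SU(7)$ on $\C^7$ and for $\Spin(14)$ on $2\R^{14}$. For $\Spin(15)$ a power of this element would be a rotation through $\pi$. Its square in $\Spin(15)$ is $-1$, a contradiction.
\end{proof}

\section{The classification}\label{secClass}

We now prove Theorem \ref{thmMain}. The implication $(4)\Rightarrow(3)$ follows from Theorems \ref{thmBal} and \ref{thmLarge} by suspension, and $(3)\Rightarrow(2)\Rightarrow(1)$ is clear. It remains to show that an admissible $V$ is in one of the two lists. This is done in four lemmas.

\begin{lem}
The claim holds for $G=\SU(2)$.
\end{lem}

\begin{proof}
Lemma \ref{lemRankOne} at $v=0$ gives $\nu_V\in\{3,4\}$. The summand $\R^{2d+1}$ contributes $d$ to $\nu_V$, and $S^{2d-1}\C^2$ contributes $2d$. If $\nu_V=3$, then $V$ is $3\R^3$, $\R^5\oplus\R^3$, $\R^3\oplus\C^2$ or $\R^7$.

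If $\nu_V=4$, then $\R^3$ and $\R^7$ cannot occur, since their zero weight vectors have abelian stabilizers. This leaves $2\C^2$, $S^3\C^2$, $2\R^5$, $\R^9$ and $\R^5\oplus\C^2$. In the last case the slice at a generic vector of $\R^5$ is the action of the quaternion group on $\C^2$, contrary to Lemma \ref{lemFinite}.
\end{proof}

From now on $r\geqslant2$, so Proposition \ref{propSummands} applies.

\begin{lem}
If $V=P\oplus W$ with $P$ in \eqref{eqSix}, then $V=S^2_0\R^n\oplus\R^n$.
\end{lem}

\begin{proof}
Take $\xi$ from \eqref{eqSix}. Choose a slice $(H,N)$ of $P$ with $H$ minimal subject to $\xi\in\mathfrak h$. Then $\xi$ is invertible on $N$. By Corollary \ref{corIndex} the generic stabilizers of $P$ are finite, so $\dim N>\dim H$. Therefore
\[
2=2q_P(\xi)\geqslant\dim N-(\dim H-\rk H)>\rk H .
\]
So $H$ has rank one, and Lemma \ref{lemRankOne} gives $\nu_W(\xi)\in\{1,2\}$.

Go through the summands allowed by Proposition \ref{propSummands}. In the last four rows of \eqref{eqSix} they all have $\nu(\xi)\geqslant4$. In the first row we get $W=\R^n$ or $2\R^n$. In the second we get $W=\C^n$, or $W=\R^6$ when $n=4$. In these two rows the generic stabilizer of $P$ acts as the group of diagonal matrices with entries $\pm1$ and determinant one. On $2\R^n$, $\C^n$ and $\R^6=[\Lambda^2\C^4]$ this group acts nontrivially, and the fixed subspaces of its elements have codimensions divisible by four. Lemma \ref{lemFinite} excludes these three cases.
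\end{proof}

\begin{lem}
The summand $\Lambda^3\C^6$ does not occur. If $V=\g\oplus W$, then $V$ is listed in Theorem \ref{thmLarge}.
\end{lem}

\begin{proof}
On the rank two torus of Example \ref{exTrivectors}, each allowed representation of $\SU(6)$ has at least six pairs of nonzero weights. So the slice at a generic point of $\Lambda^3\C^6$ has either no pairs or at least six, contrary to Lemma \ref{lemTorus}.

The slice of $\g\oplus W$ at a regular element of $\g$ is $(T,W)$. The nontrivial sums of allowed representations with fewer than $2r$ pairs of nonzero weights are $\R^n$ for $\Spin(n)$, $\C^n$ for $\SU(n)$, $\su(3)$, $\R^7$ for $G_2$, and $\R^8$ for $\Spin(7)$. The first has only $r$ pairs. The sums with $2r$ pairs on $r$ lines are $2\R^n$ and $\Ho^n$. Lemma \ref{lemTorus} gives the claim.
\end{proof}

We are left with sums of small representations. By Corollary \ref{corIndex} we have $j(V)\geqslant h$, and in the case of equality $V$ is balanced.

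\begin{lem}
If all summands of $V$ are small and $j(V)>h$, then $V=n\R^n$ or $V=2\HH_4$.
\end{lem}

\begin{proof}
First, $V$ contains no balanced subrepresentation $U$. Otherwise Lemma \ref{lemMinimal} gives a slice $(H,2\Ho)$ of $U$ with $H^0=\SU(2)$. For $0\neq\xi\in\mathfrak h$ we would have $q_V(\xi)>q_U(\xi)=3$.

Let $V=a\R^n$, so that $a\geqslant n-1$. A tuple of rank $n-2$ has a circle as its stabilizer, with $q=a-n+2$. Lemma \ref{lemRankOne} gives $a=n$.

Next let $V=a\Lambda^2\C^n\oplus b\C^n$ with $n\geqslant5$, or $V=a\HH_n\oplus b\Ho^n$ with $n\geqslant3$. By the first remark, $a\geqslant2$. The slice at a generic vector of the first summand is
\[
\Bigl(\Sp(1)^m,\ \bigoplus_{i<k}c\,\Ho_{ik}\oplus\bigoplus_ie\,\Ho_i\Bigr).
\]
For $\Sp(n)$ we have $m=n$, $c=a-1$ and $e=b$. For $\SU(n)$ we have $m=\lfloor n/2\rfloor$ and $c=2(a-1)$, with $e=b$ for even $n$ and $e=a+b-1$ for odd $n$. The first factor $\Sp(1)$ acts on $c(m-1)+e$ copies of $\Ho$. This number is at least three, because $b_V$ is positive. So $q_V\geqslant5$ on this factor.

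By Lemma \ref{lemRankOne}, the other factors must then have infinite generic stabilizer on the summands not involving the index $1$. Hence $e=0$, which excludes $\SU(5)$ and gives $m\geqslant3$. By Example \ref{exGraph}, the graph $K_{m-1}$ with $c$-fold edges has at most one cycle. Together with $c(m-1)\geqslant3$, this leaves $(m,c)=(4,1)$ and $(3,2)$. The first case is $2\HH_4$. In the second, take the vector with components $(1,i)$ in $2\Ho_{23}$ and $(1,0)$ in $2\Ho_{12}$. Its stabilizer is the diagonal circle, on which $q=6-3=3$. This contradicts Lemma \ref{lemRankOne}.

By the table of small representations, every other $V$ contains a balanced subrepresentation, with the following exceptions: $b\R^{16}$ for $\Spin(9)$, with $b\geqslant4$; sums with at least two spinor summands for $\Spin(11)$ and $\Spin(12)$; and $b\Ho^{28}$ for $E_7$, with $b\geqslant2$. Take the slice at a nonzero vector of $\R^{16}$, at a pure spinor, or at a highest weight vector of $\Ho^{28}$. The stabilizer, and a subrepresentation of the slice, are as follows.
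\[
\begin{array}{lll}
\Spin(9): & \Spin(7), & 3\R^7\oplus3\R^8;\\
\Spin(11): & \SU(5), & 2\Lambda^2\C^5\oplus2\C^5;\\
\Spin(12): & \SU(6), & 2\Lambda^2\C^6\ \text{ or }\ \Lambda^3\C^6;\\
E_7: & E_6, & 3\C^{27}.
\end{array}
\]
We have already shown that no admissible representation of these smaller groups contains such a subrepresentation. This proves the lemma, and with it Theorem \ref{thmMain}.
\end{proof}

\end{document}
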